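\documentclass[10pt, reqno]{amsart}

\usepackage{amssymb,latexsym}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{TA}{Theorem A}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\rr}{\mathrm{r}}
\newcommand{\brr}{\bar{\mathrm{r}}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wY}{\widehat{Y}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[The Walter Neumann coefficient]
{The Walter Neumann coefficient: extremal subgroups of linear size and a polynomial time algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H_1$ be a finitely generated noncyclic subgroup of a free group $F$ of finite rank $\rr(F)$. The WN-coefficient $\sigma(H_1)$ is the best constant in the strengthened Hanna Neumann inequality when one of the two subgroups is $H_1$. Ivanov proved that this constant is attained by a subgroup of at most doubly exponential size and can be found in exponential time. We prove that it is attained by a subgroup whose Stallings graph has at most $\max(\rr(F)-2,1)$ times as many edges as that of $H_1$, and that this factor is optimal. We also show that $\sigma(H_1)$ and this Stallings graph can be computed in deterministic polynomial time, with the rank of $F$ being part of the input.
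\end{abstract}

\maketitle

\section{Introduction}

For a free group $H$ of finite rank $\rr(H)$, put $\brr(H) := \max(\rr(H)-1,0)$. Given finitely generated subgroups $H_1, H_2$ of a free group $F$, put
$$
\brr(H_1,H_2) := \sum_{H_1 s H_2} \brr(H_1 \cap s H_2 s^{-1}),
$$
where the sum runs over the double cosets in $F$. Extending a conjecture of Hanna Neumann \cite{N1}, Walter Neumann \cite{N2} conjectured that $\brr(H_1,H_2) \le \brr(H_1)\brr(H_2)$. This was confirmed by Friedman \cite{Fr} and Mineyev \cite{Mn}.
\smallskip

For a particular noncyclic subgroup $H_1$ the inequality can often be improved. Ivanov \cite{Iv} defined the \emph{WN-coefficient} of $H_1$ as
$$
\sigma(H_1) := \sup_{H_2} \frac{\brr(H_1,H_2)}{\brr(H_1)\brr(H_2)} ,
$$
where $H_2$ ranges over the finitely generated noncyclic subgroups of $F$. We call $H_2$ \emph{extremal} for $H_1$ if it attains this supremum.
\smallskip

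Write $F = \pi_1(U)$ for a finite connected graph $U$. Let $\Gamma(H)$ denote the Stallings graph of $H$, that is, the core of the cover of $U$ that corresponds to $H$, and let $E\Gamma(H)$ be its set of edges. Ivanov takes for $U$ the graph $U_m$ with two vertices joined by $m = \rr(F)+1$ edges. By means of a linear program of exponential size, he proves in \cite[Theorem 1.1]{Iv} that $\sigma(H_1)$ is rational, that it is computable in exponential time, and that there is an extremal subgroup $H_2^*$ with
$$
|E\Gamma(H_2^*)| < 2^{\, m^2 2^{|E\Gamma(H_1)|}} .
$$
We know of no published improvement of these two bounds. In this article we replace the first by a polynomial bound and the second by the optimal linear bound.

\begin{thm}\label{th1}
Let $U$ be a finite connected graph, let $F = \pi_1(U)$, and let $H_1$ be a finitely generated noncyclic subgroup of $F$.
\smallskip

$\rm{(a)}$ There is a subgroup $H_2^*$ which is extremal for $H_1$, has rank at most $\rr(F)$, and satisfies
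\begin{equation}\label{main}
|E\Gamma(H_2^*)| \le \max(\rr(F)-2,1) \, |E\Gamma(H_1)| .
\end{equation}
The same inequality holds for the numbers of preimages of each individual edge and each individual vertex of $U$.
\smallskip

$\rm{(b)}$ The factor in \eqref{main} is optimal. Namely, let $\rr(F) \ge 3$, let $U$ be a bouquet of circles or the graph $U_m$, and let $\delta > 0$. Then there are subgroups $H_1$, with $\Gamma(H_1)$ arbitrarily large, such that every subgroup $H_2$ extremal for $H_1$ satisfies
$$
|E\Gamma(H_2)| > (\rr(F)-2-\delta)\, |E\Gamma(H_1)| .
$$

$\rm{(c)}$ There is a deterministic algorithm which, given $U$ and either $\Gamma(H_1)$ or a finite generating set of $H_1$, outputs $\sigma(H_1)$ and the graph $\Gamma(H_2^*)$ of a subgroup as in part {\rm (a)}. Its running time is polynomial in the size of the input, with an exponent that does not depend on $\rr(F)$.
\end{thm}

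The graph in part (c) is written down in full, whereas the construction in \cite{Iv} yields a succinct description. Part (a) also gives information on Ivanov's linear program. By the correspondence of \cite[Section 4]{Iv}, its dual has an optimal solution with at most $\max(m-3,1)\,|V\Gamma(H_1)|$ nonzero entries, and these entries have a common denominator at most $2\brr(F)$.
\smallskip

The subgroups with $\sigma(H_1)\brr(H_1) = 1$ are called strongly inert in \cite{Iv}, and they are now well understood. Building on \cite{AJ}, Jaikin-Zapirain \cite{JZ} proved that they coincide with the inert subgroups and with the compressed subgroups of Dicks and Ventura \cite{DV}. Thus the polynomial time bound of part (c) also applies to the decision problems of \cite[Theorem 1.2]{Iv}.
\smallskip

We do not use linear programming. Instead, we let the second subgroup range over a class of sheaves on $U$, where the problem becomes one of maximizing a supermodular function on a modular lattice. The optimal sheaf turns out to come from a graph. Each of its stalks is an arrangement of subspaces subject to an inequality that gives \eqref{main}. To find the optimal sheaf, we pass to a second lattice, whose elements are such arrangements. There a join and a meet together take no more space than the two elements they were made from, so a long sequence of these operations stays within polynomial size.
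\smallskip

Several of our tools come from earlier work. Sheaves on graphs, their maximum excess, and its behavior under Galois covers are due to Friedman \cite{Fr}. The weights on representations are those of King \cite{Ki}. The prototype of our passage from a sheaf to a graph is the subgroup rigidity theorem of \cite{JZ}, although our proof is different. The integral formula in Lemma~\ref{L41} is parallel to one that Shomroni \cite[Section 2]{Sh} uses for polymatroids on Stallings graphs. The procedure of Section~5 is in the spirit of the algorithm of Hamada and Hirai \cite{HH} on modular lattices and of iterated greedy algorithms for densest subgraphs \cite{CQT}. Apart from standard facts on Stallings graphs, the only result used without proof is Theorem~A below.

\section{Preliminaries}

Every edge $e$ of a graph has a fixed orientation, from $e_-$ to $e_+$, and is counted once. Maps of graphs respect orientations. Vertices and edges are called \emph{cells}. For a map $X \to U$ and a cell $c$ of $U$, we write $X_c$ for the preimage of $c$. The map is an \emph{immersion} if all incidence maps $X_e \to X_{e_\pm}$ are injective. The symbol $\times$ between graphs denotes the fiber product over their common base.
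\smallskip

For a finite graph $X$, let $X^\circ$ be the core of the union of the components with negative Euler characteristic, and put $\brr(X) := -\chi(X^\circ)$. Then $X^\circ$ is the smallest subgraph of $X$ at which $-\chi$ attains its maximum. By \cite{St}, \cite{N2},
\begin{equation}\label{pull}
\brr(H_1,H_2) = \brr\big(\Gamma(H_1) \times \Gamma(H_2)\big).
\end{equation}
Throughout, $Y := \Gamma(H_1)$ and $r := \brr(F) = \brr(U)$.
\smallskip

All vector spaces are over the field $k$ with two elements. Representations of a quiver $Q$ have finite total dimension, although $Q$ may be infinite. Given real weights $\theta_i$ on the nodes of $Q$, put
$$
\theta(M) := \sum_i \theta_i \dim M_i , \qquad \theta^+(M) := \max_{N \subseteq M} \theta(N) ,
$$
where $N$ ranges over subrepresentations. Since $\theta(N+N')+\theta(N\cap N') = \theta(N)+\theta(N')$, there is a smallest subrepresentation $tM$ and a largest subrepresentation $\bar tM$ at which the maximum is attained.
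\smallskip

We call $M$ \emph{positive} if $tM = M$, and \emph{nonnegative} if $\bar tM = M$. Equivalently, $\theta > 0$, resp.\ $\theta \ge 0$, on all nonzero quotients of $M$. We call $M$ \emph{negative} if $\bar tM = 0$, and \emph{nonpositive} if $tM = 0$. Equivalently, $\theta < 0$, resp.\ $\theta \le 0$, on all nonzero subrepresentations. The following facts are immediate from the additivity of $\theta$ and will be used freely.

\begin{enumerate}
\item[(T1)] $tM$ is positive and $M/tM$ is nonpositive; $\bar tM$ is nonnegative and $M/\bar tM$ is negative.
\item[(T2)] The properties of being positive or nonnegative pass to quotients, the other two pass to subrepresentations, and all four pass to extensions.
\item[(T3)] Every morphism from a positive to a nonpositive representation, or from a nonnegative to a negative one, is zero. Hence $t$ and $\bar t$ are additive functors.
\item[(T4)] If $N \subseteq M$, then $\theta^+(N) \le \theta^+(M) \le \theta^+(N) + \theta^+(M/N)$. The function $\theta^+$ is additive on direct sums.
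\end{enumerate}

Let $\one$ have the space $k$ at every node and the identity at every arrow; this is the only object for which we allow infinite dimension. A \emph{pointed} representation is a representation $M$ with a morphism $\ep : M \to \one$, and pointed morphisms are those that commute with $\ep$. A \emph{model} is a positive pointed representation such that $\ker\ep$ is negative. Every pointed representation $M$ has a subquotient which is a model, namely
$$
\rho M := tM \big/ \, \bar t\,(tM \cap \ker\ep).
$$
For models, we write $M \le M'$ if there is a pointed morphism $M \to M'$.

\begin{lemma}\label{L21}
There is at most one pointed morphism between two given models. The isomorphism classes of models form a lattice with least element $0$. On this lattice $\theta$ is strictly increasing, and
\begin{align}
\theta(M \vee M') + \theta(M \wedge M') &= \theta(M) + \theta(M'), \label{mod} \\
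\dim(M \vee M') + \dim(M \wedge M') &\le \dim M + \dim M' . \label{dim}
\end{align}
Explicitly, if $P$ is the kernel of $\ep + \ep' : M \oplus M' \to \one$, then
$$
M \vee M' = (M \oplus M')/\bar tP , \qquad M \wedge M' = tP ,
$$
where $tP$ is pointed through either projection.
\end{lemma}

\begin{proof}
The difference of two pointed morphisms $M \to M'$ maps $M$ into $\ker\ep'$, so it is zero by (T3). Hence $\le$ is a partial order on isomorphism classes. If $\phi : M \to M'$ is pointed, then $\ker\phi \subseteq \ker\ep$. Therefore
$$
\theta(M') - \theta(M) = \theta(\coker\phi) - \theta(\ker\phi)
$$
is positive unless $\phi$ is an isomorphism.

The quotient $(M\oplus M')/\bar tP$ is a model by (T1) and (T2), and it lies above $M$ and $M'$. If $M, M' \le N$, then $M \oplus M' \to N$ maps $\bar tP$ into the negative representation $\ker\ep_N$, hence to zero. So this quotient is the join.

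The kernel of the pointing of $tP$ lies in $\ker\ep \oplus \ker\ep'$, so $tP$ is a model, and it lies below $M$ and $M'$. If $N \le M, M'$, then $N$ maps to $P$ and hence to $tP$. So $tP$ is the meet. Finally, \eqref{mod} and \eqref{dim} hold because $\theta(tP) = \theta(\bar tP)$ and $tP \subseteq \bar tP$.
\end{proof}

The following theorem is due to Ivanyos, Qiao and Subrahmanyam \cite{IQS}; see \cite{HH} for another algorithm, which works directly over $k$.

\begin{TA}
Given linear maps $A_1, \dots, A_s : V \to V'$ between finite dimensional $k$-spaces, one can find in deterministic polynomial time a subspace $X \subseteq V$ that maximizes $\dim X - \dim \sum_l A_lX$.
\end{TA}

The next lemma is a standard consequence, cf.\ \cite{Hu}, \cite{IOS}.

\begin{lemma}\label{L22}
Suppose that the weights are nonzero integers and that every arrow of $Q$ goes from a node of positive weight to a node of negative weight. Then $tM$ and $\bar tM$ can be computed in time polynomial in the size of $M$ and in $\max|\theta_i|$.
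\end{lemma}

\begin{proof}
Assume $M \ne 0$ and replace each $\theta_i$ by $(\dim M+1)\theta_i - 1$, resp.\ by $(\dim M+1)\theta_i + 1$. The signs do not change, and $tM$, resp.\ $\bar tM$, becomes the only maximizer. So it suffices to find some maximizer.

Put $V := \bigoplus_{\theta_i>0} M_i^{\theta_i}$ and $V' := \bigoplus_{\theta_j<0} M_j^{-\theta_j}$. For every arrow $i \to j$, every copy of $M_i$ and every copy of $M_j$, let $A_l$ act as the arrow between these copies and as zero elsewhere. Given $X \subseteq V$, let $N_i$ be the sum of the projections of $X$ to the copies of $M_i$, and let $N$ be the subrepresentation generated by the $N_i$. Then $\dim X - \dim\sum A_lX \le \theta(N)$. Conversely, a subrepresentation $N'$ gives the subspace $X = \bigoplus_{\theta_i>0} (N_i')^{\theta_i}$, for which $\dim X - \dim\sum A_lX \ge \theta(N')$. Hence the subspace found by Theorem~A yields a maximizer.
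\end{proof}

\section{The extremal sheaf $\cZ$}

Following \cite{Fr}, a \emph{sheaf} $\cS$ on a graph $B$ is a representation of the quiver whose nodes are the cells of $B$ and whose arrows are $e \to e_-$ and $e \to e_+$ for $e \in EB$. The spaces $\cS_c$ are its \emph{stalks}. We give edges the weight $1$ and vertices the weight $-1$. We denote the resulting functions $\theta$ and $\theta^+$ by $-\chi$ and $\beta$; the number $\beta(\cS)$ is Friedman's maximum excess.

If a sheaf is a model, then all its maps $\cS_e \to \cS_{e_\pm}$ are injective. Indeed, a nonzero vector in the kernel of such a map would generate a subsheaf of $\ker\ep$ with $-\chi \ge 0$.
\smallskip

A map $X \to B$ from a finite graph defines a sheaf $kX$ on $B$ whose stalk at $c$ has basis $X_c$. It also defines the pullback $\cS|_X$ to $X$ of any sheaf $\cS$ on $B$. By a \emph{$G$-cover} $\pi : L \to B$ we mean the quotient map by a free action of a finite group $G$ on a graph $L$, which need not be connected. In this case we write $\pi^*\cS$ for $\cS|_L$. Part (i) of the next lemma is essentially \cite[Theorem 1.27]{Fr}.

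\begin{lemma}\label{L31}
Let $\cS$ be a sheaf on a finite graph $B$, and let $X \to B$ be an immersion of a finite graph.

{\rm (i)} For every $G$-cover $\pi : L \to B$, we have $t\pi^*\cS = \pi^*t\cS$ and $\bar t\pi^*\cS = \pi^*\bar t\cS$. In particular, $\beta(\pi^*\cS) = |G|\,\beta(\cS)$.

{\rm (ii)} There is a $G$-cover $L \to B$ such that $X \times L$ is a disjoint union of graphs $X_i$, each of which projects injectively to $L$. If all maps of $\cS$ are injective, then there is a $G$-cover such that $\pi^*\cS$ embeds in $\one^n$ for some $n$.

{\rm (iii)} We have $t(kX) = kX^\circ$ and $\beta(kX) = \brr(X)$.

{\rm (iv)} If $\cS$ is nonpositive, then so is $\cS|_X$.
\end{lemma}

\begin{proof}
(i) The subsheaves $t\pi^*\cS$ and $\bar t\pi^*\cS$ are $G$-invariant, so they are pullbacks of subsheaves of $\cS$. The claim follows because pullback preserves inclusions and multiplies $\chi$ by $|G|$.

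(ii) Enlarge all the sets $X_c$ to sets $X_c'$ of the same cardinality $n$, and extend the incidence maps to bijections. Let $L_c$ be the set of bijections $f : \{1,\dots,n\} \to X_c'$. These sets form a graph $L$ on which the symmetric group acts freely with quotient $B$. Let $X_i$ consist of the pairs $(f(i),f)$ with $f(i) \in X$. For the second claim, enlarge all stalks to the same dimension $n$, extend the maps to isomorphisms, and use ordered bases and $GL_n(k)$ in the same way.

(iii) If $X$ is a subgraph of $B$, then the subsheaves of $kX$ correspond to the subgraphs of $X$, and the claim is clear. In general, $\pi^*kX = \bigoplus kX_i$ for the cover of part (ii), and $(X\times L)^\circ = X^\circ \times L$. Now apply (i).

(iv) By (i), $\pi^*\cS$ is nonpositive. A subsheaf of $(\pi^*\cS)|_{X_i}$, extended by zero, is a subsheaf of $\pi^*\cS$. Hence $\cS|_{X\times L}$ is nonpositive. Apply (i) to the $G$-cover $X \times L \to X$.
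\end{proof}

For a sheaf $\cS$ on $U$ and $\la > 0$, put
$$
\Phi(\cS) := \beta(\cS|_Y), \qquad g_\la(\cS) := \Phi(\cS) - \la\,\beta(\cS).
$$
For an immersion $X \to U$, Lemma~\ref{L31}(iii) gives
\begin{equation}\label{gX}
g_\la(kX) = \brr(Y \times X) - \la\,\brr(X).
\end{equation}
By (T4) and Lemma~\ref{L31}(iv), we have $\Phi(t\cS) = \Phi(\cS)$, and so $g_\la(t\cS) = g_\la(\cS)$. Applying (T4) to $\ker\ep \subseteq \cS$, we also see that every model $\cS$ satisfies
\begin{equation}\label{bounds}
\beta(\cS) \le r, \qquad \Phi(\cS) \le \brr(Y).
\end{equation}
Thus $g_\la$ attains a maximum $\mu(\la) \ge 0$ on the lattice of models. From now on, a \emph{maximizer} of $g_\la$ is a model at which this maximum is attained.
\smallskip

Let $\cT$ be a positive pointed sheaf and $P = \ker\ep$. Since $\Phi(\bar tP) = \Phi(tP)$ and $\beta(\cT) = \beta(tP) + \beta(\cT/\bar tP)$, it follows from (T4) that
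\begin{equation}\label{super}
g_\la(\cT) \le g_\la(tP) + g_\la(\cT/\bar tP).
\end{equation}
Taking $\cT = \cS \oplus \cS'$ for two models, we get
$$
g_\la(\cS) + g_\la(\cS') \le g_\la(\cS \wedge \cS') + g_\la(\cS \vee \cS').
$$
Hence the maximizers form a sublattice. Since $\beta$ is bounded, integer valued and strictly increasing on models, there is a least and a greatest maximizer.

All of this applies equally over a $G$-cover $L$ of $U$, with $Y \times L$ in place of $Y$. By Lemma~\ref{L31}(i), a pointed sheaf $\cS$ is a model if and only if $\pi^*\cS$ is one, and $g_\la(\pi^*\cS) = |G|\,g_\la(\cS)$.

\begin{lemma}\label{L32}
The least and the greatest maximizer of $g_\la$ over $L$ are pullbacks of maximizers over $U$. In particular, the maximum over $L$ is $|G|\,\mu(\la)$.
\end{lemma}

\begin{proof}
Let $\cT$ be one of these two models. The group $G$ acts on the lattice of models over $L$ and preserves $g_\la$. So there is a pointed isomorphism $\gamma^*\cT \cong \cT$ for every $\gamma \in G$. By Lemma~\ref{L21} these isomorphisms are unique, so they define an action of $G$ on $\cT$. As $G$ acts freely on $L$, we have $\cT = \pi^*\cS$ for a pointed sheaf $\cS$, which is a model. It is a maximizer because $g_\la(\pi^*\cS') \le g_\la(\cT)$ for every model $\cS'$ over $U$.
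\end{proof}

Let $\tau$ be the largest value of $\Phi/\beta$ on the nonzero models over $U$. The model $kU^\circ$ and \eqref{bounds} show that $\brr(Y)/r \le \tau \le \brr(Y)$. Clearly, $\mu(\la) = 0$ if and only if $\la \ge \tau$.

Let $\cZ$ be the greatest maximizer of $g_\tau$, and put $b := \beta(\cZ)$, so that $1 \le b \le r$. Let $\tau'$ be the largest among $0$ and the numbers
$$
\frac{\Phi(\cS) - \Phi(\cZ)}{\beta(\cS) - b},
$$
where $\cS$ is a model with $\beta(\cS) > b$. Every such model has $g_\tau(\cS) < 0$, so $\tau' < \tau$. The denominator of $\tau$ is at most $b$, and that of $\tau'$ is at most $\max(r-b,1)$. Therefore
\begin{equation}\label{gap}
\tau - \tau' \ge \frac{1}{r^2}, \qquad \lceil \tau \rceil - \tau' \ge \frac{1}{\max(r-1,1)} .
\end{equation}

\begin{lemma}\label{L33}
{\rm (i)} If $X \to U$ is an immersion of a finite graph, then $\brr(Y \times X) \le \tau\,\brr(X)$.

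{\rm (ii)} If $\tau' < \la < \tau$, then $\cZ$ is the only maximizer of $g_\la$ over $U$, and $\pi^*\cZ$ is the only maximizer over any $G$-cover $\pi : L \to U$.

{\rm (iii)} Every morphism $\ell : \pi^*\cZ \to \one$ has the form $\ell = \ep\phi$, where $\phi$ is an endomorphism of the sheaf $\pi^*\cZ$.
\end{lemma}

\begin{proof}
(i) Take $L$ and $X_i$ as in Lemma~\ref{L31}(ii). The inclusion into $\one$ makes $kX_i^\circ$ a model over $L$. So $g_\tau(kX_i) = g_\tau(kX_i^\circ) \le 0$ by Lemma~\ref{L32}. Summing over $i$ gives $|G|\,g_\tau(kX) \le 0$, and \eqref{gX} applies.

(ii) Let $\cS$ be a model. If $\beta(\cS) > b$, then $g_\la(\cS) < g_\la(\cZ)$ because $\la > \tau'$. If $\beta(\cS) \le b$, then
$$
g_\la(\cS) \le (\tau-\la)\beta(\cS) \le (\tau-\la)b = g_\la(\cZ).
$$
Equality forces $g_\tau(\cS) = 0$ and $\beta(\cS) = b$, whence $\cS \le \cZ$ and then $\cS = \cZ$. The claim for $L$ follows from Lemma~\ref{L32}.

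(iii) Fix $\la \in (\tau',\tau)$. Point $\cT := \pi^*\cZ \oplus \pi^*\cZ$ by $(z,z') \mapsto \ep z + \ell z'$, and let $P$ be the kernel. Then $\cT/\bar tP$ is a model. Point $tP$ by $\ep\pr_2$. The kernel of this pointing is mapped by $\pr_2$ into $\ker\ep$, and the kernel of that map lies in $\ker\ep \oplus 0$. So it is negative by (T2), and $tP$ is a model as well.

By \eqref{super}, both models are maximizers of $g_\la$. By (ii) and Lemma~\ref{L21}, the pointed morphism $\pr_2 : tP \to \pi^*\cZ$ is an isomorphism. Take $\phi := \pr_1 \pr_2^{-1}$.
\end{proof}

\section{The graph $Z$ and its size}

Let $\wY \to U$ be the cover that corresponds to $H_1$. It is obtained from $Y$ by attaching trees. For a cell $c$ of $U$, let $Q_c$ be the quiver with a central node $0$ and an arrow $y \to 0$ for each $y \in \wY_c$. For $\la > 0$, we use on $Q_c$ the weight function
$$
\theta_\la(N) := \sum_{y} \dim N_y - \la \dim N_0 ,
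$$
and we denote the corresponding functors by $t_\la$ and $\bar t_\la$. For an edge $e$, the bijections $\wY_e \to \wY_{e_\pm}$ identify $Q_e$ with $Q_{e_-}$ and with $Q_{e_+}$.
\smallskip

A representation of $Q_c$ with injective maps is called an \emph{arrangement}. It is a space $N_0$ with subspaces $N_y$. A subspace $N_0' \subseteq N_0$ \emph{induces} the subarrangement with $N'_y = N_y \cap N'_0$, and then $N/N'$ is again an arrangement. The subarrangements $t_\la N$ and $\bar t_\la N$ are induced. Every model is an arrangement, since a nonzero vector in the kernel of $N_y \to N_0$ would span a subrepresentation of $\ker\ep$ of weight $1$. For a finite set $C \subseteq \wY_c$, let $[C]$ be the subrepresentation of $\one$ supported on $C \cup \{0\}$.
\smallskip

A \emph{system} $\cM = (\cS,\cW)$ consists of a sheaf $\cS$ on $U$ and a finite dimensional subsheaf $\cW$ of the pullback of $\cS$ to $\wY$. Its \emph{stalk} at $c$ is the arrangement $\cM_c = (\cS_c; \cW_y,\ y \in \wY_c)$. Thus a system is the same thing as a family of arrangements $\cM_c$ with morphisms $\cM_e \to \cM_{e_\pm}$. Put
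$$
\Theta_\la(\cM) := \sum_{e \in EU} \theta_\la(\cM_e) - \sum_{v \in VU} \theta_\la(\cM_v) = -\chi(\cW) + \la\chi(\cS).
$$
A subsheaf of $\cS$ induces a subsystem $\cM'$ and a quotient system $\cM/\cM'$, and $\Theta_\la(\cM) = \Theta_\la(\cM') + \Theta_\la(\cM/\cM')$. A pointing of $\cS$ gives pointings of all the $\cM_c$. Signs of the sheaf $\cS$ refer to $-\chi$, and signs of the stalks $\cM_c$ refer to $\theta_\la$.

\begin{lemma}\label{L41}
A system $\cM = (\cS,\cW)$ satisfies $\Theta_\la(\cM) \le 0$ in each of the following cases:

{\rm (i)} $\cS$ is nonpositive and all $\cM_c$ are nonnegative;

{\rm (ii)} $\cS$ is nonnegative and all $\cM_c$ are nonpositive.
\end{lemma}

\begin{proof}
For an arrangement $N$, the function $s \mapsto \theta_s^+(N)$ on $[0,\infty)$ is a maximum of finitely many affine functions. It equals $\sum_y \dim N_y$ at $s=0$ and vanishes for large $s$. Its derivative is $-\dim(t_sN)_0$ at all but finitely many points. Hence
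$$
\sum_y \dim N_y = \int_0^\infty \dim (t_sN)_0 \, ds .
$$
By (T3), the spaces $(t_s\cM_c)_0$ form a subsheaf $\cS^s$ of $\cS$. Summing over cells with signs, we obtain
$$
-\chi(\cW) = \int_0^\infty -\chi(\cS^s)\, ds .
$$
In case (i), $\cS^s = \cS$ for $s < \la$, and $-\chi(\cS^s) \le 0$ for all $s$. In case (ii), $\cS^s = 0$ for $s \ge \la$, and $-\chi(\cS^s) \le -\chi(\cS)$ for all $s$. In both cases, $-\chi(\cW) \le -\la\chi(\cS)$.
\end{proof}

\begin{lemma}\label{L42}
Let $\cM = (\cS,\cW)$ be a system with $\cS$ pointed, and suppose that all stalks $\cM_c$ are models. Then $\Theta_\la(\cM) \le g_\la(\rho\cS) \le \mu(\la)$.
\end{lemma}

\begin{proof}
Let $\cM'' \subseteq \cM'$ be the subsystems induced by $\bar t(t\cS \cap \ker\ep) \subseteq t\cS$. Lemma~\ref{L41}(i) applies to $\cM/\cM'$, and Lemma~\ref{L41}(ii) applies to $\cM''$. Writing $\cM'/\cM'' = (\rho\cS,\cW')$, we get
$$
\Theta_\la(\cM) \le \Theta_\la(\cM'/\cM'') = -\chi(\cW') - \la\,\beta(\rho\cS).
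$$
The maps of the model $\rho\cS$ are injective, hence so are those of $\cW'$. Match each vertex $y$ of $\wY$ outside $Y$ with the edge $e$ that leads from $y$ towards $Y$. This is a bijection between the vertices and the edges outside $Y$, and $\dim\cW'_e \le \dim\cW'_y$. Therefore $-\chi(\cW') \le -\chi(\cW'|_Y) \le \Phi(\rho\cS)$.
\end{proof}

Let $\cW^*$ be the sheaf $t(\cZ|_Y)$, extended by zero to $\wY$, and put $\cM^* := (\cZ,\cW^*)$. Then $\Theta_\la(\cM^*) = g_\la(\cZ)$.

\begin{lemma}\label{L43}
If $\tau' < \la < \tau$, then all stalks $\cM^*_c$ are models with respect to $\theta_\la$.
\end{lemma}

\begin{proof}
By (T3), there are induced subsystems $\cM'' \subseteq \cM' \subseteq \cM^*$ with stalks
$$
\cM'_c = t_\la\cM^*_c , \qquad \cM''_c = \bar t_\la(\cM'_c \cap \ker\ep).
$$
Let $\cS'' \subseteq \cS' \subseteq \cZ$ be their underlying sheaves. The sheaf $\cZ/\cS'$ is positive, so Lemma~\ref{L41}(ii) applies to $\cM^*/\cM'$. The sheaf $\cS'' \subseteq \ker\ep$ is negative, so Lemma~\ref{L41}(i) applies to $\cM''$. The stalks of $\cM'/\cM''$ are models, so by Lemma~\ref{L42}
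$$
\mu(\la) = \Theta_\la(\cM^*) \le \Theta_\la(\cM'/\cM'') \le g_\la\big(\rho(\cS'/\cS'')\big).
$$
By Lemma~\ref{L33}(ii), the subquotient $\rho(\cS'/\cS'')$ of $\cZ$ is isomorphic to $\cZ$. Comparing dimensions gives $\cS' = \cZ$ and $\cS'' = 0$.
\end{proof}

\begin{lemma}\label{L44}
There is an immersion $Z \to U$ of a finite graph with $Z = Z^\circ$ such that $\cZ = kZ$ and $\ep$ takes the value $1$ on every cell of $Z$.
\end{lemma}

\begin{proof}
Fix $\la \in (\tau',\tau)$. Choose a $G$-cover $\pi : L \to U$ such that $\cT := \pi^*\cZ$ embeds in $\one^n$. Let $A := \End(\cT)$, a finite $k$-algebra. For a cell $c$ of $L$, let $I_c$ be the two-sided ideal of those $\phi \in A$ that vanish on $\cT_c$. We claim that
\begin{equation}\label{ideal}
I_c = \{ \phi \in A \mid \ep\phi \text{ vanishes on } \cT_c \}.
\end{equation}
Indeed, every $\phi \in A$ preserves $t(\cT|_{Y\times L})$, which is the pullback of $t(\cZ|_Y)$. So $\phi$ acts on the arrangement $\cM^*_{\pi(c)}$. If $\ep\phi$ vanishes on $\cT_c$, then $\phi$ maps this arrangement into the kernel of $\ep$, and so $\phi \in I_c$ by Lemma~\ref{L43} and (T3).

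Send $z \in \cT_c$ to the functional $\phi \mapsto \ep\phi z$ on $A$. This defines a morphism from $\cT$ to the constant sheaf with stalk $A^*$. It is injective, because the coordinates of the embedding in $\one^n$ have the form $\ep\phi$ by Lemma~\ref{L33}(iii). By \eqref{ideal}, it identifies $\cT_c$ with the annihilator $I_c^\perp \subseteq A^*$. Under this identification, $\ep$ becomes evaluation at $1 \in A$.

For $\psi \in A$, consider the map that takes $f \in A^*$ to $\phi \mapsto f(\phi\psi - \psi\phi)$. It preserves every $I_c^\perp$, and its values vanish at $1$. So it defines a morphism $\cT \to \ker\ep$, which is zero by (T3). Since $\bigcap_c I_c = 0$, the spaces $I_c^\perp$ span $A^*$. It follows that $A$ is commutative.

Write $A$ as a product of local algebras $A_i$ with maximal ideals $\mathfrak m_i$. Accordingly, $\cT = \bigoplus \cT_i$, where the stalk of $\cT_i$ at $c$ is the annihilator of $I_c \cap A_i$ in $A_i^*$. Choose $f_i \in A_i^*$ that vanishes on $\mathfrak m_i$ and satisfies $f_i(1) = 1$. Every nonzero stalk of $\cT_i$ contains $f_i$. Hence $f_i$ spans a subsheaf of $\cT_i$ complementary to $\cT_i \cap \ker\ep$. The latter sheaf is negative, and it is positive as a direct summand of $\cT$. So it is zero, and every nonzero stalk of $\cT_i$ is spanned by $f_i$.

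We have found a basis in each stalk of $\cT$, on which $\ep = 1$, and the maps of $\cT$ take basis vectors to basis vectors. The group $G$ permutes the primitive idempotents of $A$, hence it permutes these bases. So they descend to bases $Z_c$ of the stalks of $\cZ$, and these form a graph $Z$ with $\cZ = kZ$. The map $Z \to U$ is an immersion because the maps of $\cZ$ are injective, and $Z = Z^\circ$ by Lemma~\ref{L31}(iii).
\end{proof}

Put $W := (Y \times Z)^\circ$, and for a cell $z$ of $Z$ put $W_z := \{ y \mid (y,z) \in W \}$. By Lemma~\ref{L31}(iii), $t(\cZ|_Y) = kW$, that is,
\begin{equation}\label{blocks}
\cM^*_c = \bigoplus_{z \in Z_c} [W_z].
\end{equation}

\begin{lemma}\label{L45}
For every cell $c$ of $U$, we have $|Z_c| \le \max(r-1,1)\,|Y_c|$. If $z, z' \in Z_c$ are distinct, then $W_z \not\subseteq W_{z'}$.
\end{lemma}

\begin{proof}
Assume $Z_c \ne \varnothing$ and let $\tau' < \la < \tau$. By Lemma~\ref{L43}, the arrangement \eqref{blocks} is a model. It is positive, so $|W_z| > \la$. Letting $\la \to \tau$ gives $|W_z| \ge \lceil\tau\rceil$.

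The kernel of $\ep$ is negative. Considering the line spanned by $z+z'$, we get $|W_z \cap W_{z'}| < \la < |W_z|$, which proves the second claim. Considering the whole kernel, we get
$$
\sum_{z \in Z_c} (|W_z| - \la) = \theta_\la(\cM^*_c) \le \theta_\la(\ep\cM^*_c) \le |Y_c| - \la .
$$
Letting $\la \to \tau'$ gives $|Z_c|\,(\lceil\tau\rceil - \tau') \le |Y_c|$. It remains to apply \eqref{gap}.
\end{proof}

\section{Computing the graph $Z$ by joins and meets}

Put $q := 2r^2$, and fix $\la$ with $0 < \la \le \brr(Y)$ and $q\la \in \mathbb Z$. In this section $\theta = \theta_\la$, and $\cL_c$ is the lattice of models for the quiver $Q_c$. In any expression that concerns an edge $e$, we identify $\cL_{e_-}$ and $\cL_{e_+}$ with $\cL_e$. If $e$ is a loop, these are two possibly different identifications of the same lattice.

For a family $x = (x_v)_{v \in VU}$ with $x_v \in \cL_v$, put
$$
f(x) := \sum_{e \in EU} \theta(x_{e_-} \wedge x_{e_+}) - \sum_{v \in VU} \theta(x_v) \ \in \ \tfrac 1q \mathbb Z .
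$$
The models $x_v$ and $x_{e_-} \wedge x_{e_+}$, together with the pointed morphisms between them, form a system. Let $\cS(x)$ be its underlying pointed sheaf. By Lemma~\ref{L42},
\begin{equation}\label{upper}
f(x) \le g_\la(\rho\cS(x)) \le \mu(\la).
\end{equation}

Put
$$
n := |VY| + |EY|, \qquad h := 3qn, \qquad T := 3qnh .
$$
The following procedure stores models $x_{v,j} \in \cL_v$ for $v \in VU$ and $1 \le j \le h$, all of which are initially $0$. It performs $T$ rounds, each consisting of three steps.

\begin{enumerate}
\item[(S1)] For each edge $e$ of $U$ in turn, start with the model $w := t_\la[Y_e] \in \cL_e$. For $j = 1, \dots, h$, perform the \emph{exchange}
$$
(x_{v,j},\, w) := (x_{v,j} \vee w,\ x_{v,j} \wedge w),
$$
first with $v = e_-$ and then with $v = e_+$. After that, discard $w$.
\item[(S2)] For each $j$, record the family $(x_{v,j})_v$ and its value under $f$.
\item[(S3)] Replace $x_{v,j}$ by $x_{v,j+1}$ for all $j < h$, and replace $x_{v,h}$ by $0$.
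\end{enumerate}

The output is a recorded family with the largest value. We denote this value by $f_0$.

\begin{lemma}\label{L51}
The procedure runs in time polynomial in the sizes of $U$ and $Y$.
\end{lemma}

\begin{proof}
By \eqref{dim}, an exchange does not increase the total dimension of the models involved. So the total dimension of $w$ and all the $x_{v,j}$ never exceeds the total dimension of the starting models used so far. This is at most $2nT$, because $\dim t_\la[Y_e] \le 2|Y_e|$.

Each representation is stored on the nodes where it is nonzero. A vertex of $\wY$ is named by the nearest vertex of $Y$ and the labels of the path from there, and edges are named similarly. Moving a model across an edge of $U$ lengthens these names by at most one label, and there are polynomially many such moves.

Thus the procedure computes polynomially many joins and meets of models of polynomial size. Each takes polynomial time by Lemmas~\ref{L21} and~\ref{L22}, applied to the integer weights $q\theta$.
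\end{proof}

\begin{lemma}\label{L52}
If $\tau' < \la < \tau$, then $f_0 = \mu(\la)$.
\end{lemma}

\begin{proof}
While an edge $e$ is processed in (S1), let $w_{e,0}$ be the initial value of $w$, and let $w_{e,j}$ be its value after the two exchanges at level $j$. Let $\Omega$ be the sum of $\theta(w_{e,h})$ over all edges and all rounds. We estimate $\Omega$ from above and from below.

First consider
$$
\mathcal E := \sum_{v,j} j\,\theta(x_{v,j}).
$$
By \eqref{mod}, processing the edge $e$ increases $\mathcal E$ by
$$
\sum_{j=1}^h j\big(\theta(w_{e,j-1}) - \theta(w_{e,j})\big) = \sum_{j=0}^{h-1} \theta(w_{e,j}) - h\,\theta(w_{e,h}).
$$
Here $\theta(w_{e,0}) \le |Y_e|$. The models $x_{v,j}$ only increase during (S1), so for $j \ge 1$ we have $w_{e,j} \le x_{e_-,j} \wedge x_{e_+,j}$ at the time of (S2). Step (S3) decreases $\mathcal E$ by $\sum_{v,j}\theta(x_{v,j})$. Hence one round increases $\mathcal E$ by at most
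$$
n + \sum_{j=1}^h f\big((x_{v,j})_v\big) - h \sum_e \theta(w_{e,h}),
$$
where the families are those recorded in this round. Since $\mathcal E$ starts at $0$ and is never negative,
\begin{equation}\label{Om1}
h\,\Omega \le T(n + hf_0).
\end{equation}

Now put $x^*_c := \cM^*_c$. These are models by Lemma~\ref{L43}, and $x^*_e \le x^*_{e_\pm}$. Since $\cW^*$ is supported on $Y$, we also have $x^*_c \le t_\la[Y_c]$. In particular, $x_e^* \le w_{e,0}$ and $\theta(x_v^*) \le |Y_v|$. Consider
$$
\Pi := \sum_{v,j} \theta(x_{v,j} \wedge x^*_v), \qquad 0 \le \Pi \le hn .
$$
In an exchange between $u = x_{v,j}$ and $w$ along $e$, the join of $u \wedge x_v^*$ and $w \wedge x_e^*$ lies below $(u \vee w) \wedge x_v^*$, and their meet is $u \wedge w \wedge x_e^*$. So \eqref{mod} gives
$$
\theta(u \wedge x_v^*) + \theta(w \wedge x_e^*) \le \theta\big((u \vee w) \wedge x_v^*\big) + \theta\big((u \wedge w) \wedge x_e^*\big).
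$$
In other words, an exchange does not decrease $\Pi + \theta(w \wedge x_e^*)$. Therefore processing $e$ increases $\Pi$ by at least $\theta(x_e^*) - \theta(w_{e,h})$. Step (S3) decreases $\Pi$ by at most $\sum_v \theta(x_v^*)$. Since
$$
\sum_e \theta(x_e^*) - \sum_v \theta(x_v^*) = \Theta_\la(\cM^*) = \mu(\la),
$$
summing over all rounds yields
\begin{equation}\label{Om2}
T\mu(\la) - \Omega \le hn .
\end{equation}

By \eqref{upper}, \eqref{Om1} and \eqref{Om2},
$$
0 \le \mu(\la) - f_0 \le \frac nh + \frac{hn}{T} = \frac{2}{3q}.
$$
Both $\mu(\la)$ and $f_0$ lie in $\frac 1q\mathbb Z$, so they are equal.
\end{proof}

\begin{lemma}\label{L53}
The graph $Z$, with its map to $U$, can be computed in time polynomial in the sizes of $U$ and $Y$.
\end{lemma}

\begin{proof}
Run the procedure for $\la = \brr(Y),\ \brr(Y) - \frac 1q,\ \brr(Y) - \frac 2q, \dots$, and stop as soon as $f_0 > 0$. For $\la \ge \tau$, we have $f_0 \le 0$ by \eqref{upper}. The first value $\la < \tau$ satisfies $\la > \tau'$ by \eqref{gap}, and for it $f_0 = \mu(\la) > 0$ by Lemma~\ref{L52}. So we stop at this value, after at most $q\,\brr(Y)$ runs.

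Let $x$ be the output of the last run. By \eqref{upper} and Lemma~\ref{L33}(ii), $\rho\cS(x) \cong \cZ$. Using Lemma~\ref{L22}, compute this sheaf and then $t(\cZ|_Y)$. This gives the arrangements \eqref{blocks}, and it remains to find their bases $Z_c$.

Suppose that some vectors of $Z_c$, but not all, have been found. The quotient of $\cM^*_c$ by their span is the direct sum of the remaining arrangements $[W_z]$. By adding elements one at a time, find a maximal set $C \subseteq Y_c$ such that the subspaces indexed by $C$ have nonzero intersection in this quotient. Then $C = W_z$ for one of the remaining $z$. By Lemma~\ref{L45}, $z$ is the only nonzero vector in $\bigcap_{y \in C} \cW^*_y$. Repeating this, we find all cells of $Z$. The maps of $\cZ$ give their incidences.
\end{proof}

\section{Proof of Theorem~\ref{th1}}

\begin{proof}[Proof of Theorem~\ref{th1}]
(a) The graph $Z = Z^\circ$ is nonempty, $\brr(Z) = b \le r$, and $\brr(Y \times Z) = \tau\,\brr(Z)$. By Lemma~\ref{L33}(i), every component $Z'$ of $Z$ satisfies $\brr(Y \times Z') \le \tau\,\brr(Z')$. Adding over components, we see that equality holds for each of them.

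Choose a component and let $H_2^*$ be a subgroup of $F$ with this Stallings graph. It is noncyclic, and its rank is at most $r+1 = \rr(F)$. By \eqref{pull} and Lemma~\ref{L33}(i), we have $\sigma(H_1)\brr(H_1) = \tau$, and $H_2^*$ is extremal. Since $r - 1 = \rr(F) - 2$, the size bounds follow from Lemma~\ref{L45}.
\smallskip

(b) Put $s := \rr(F) - 2 \ge 1$. First let $U$ be the bouquet of circles labeled $a, a_0, a_1, \dots, a_s$. For $1 \le j \le s$, put $j^+ := j+1$ if $j < s$, and put $s^+ := 1$. Given $\ell \ge 1$, define a graph $Y$ with vertices $0, 1, \dots, \ell+s$ and the following edges:
\begin{itemize}
\item an $a$-edge from $i$ to $i+1$, for $0 \le i < \ell+s$;
\item an $a_0$-loop at $0$ and an $a_0$-loop at $1$;
\item an $a_j$-edge from $\ell$ to $0$ and an $a_j$-edge from $\ell+j$ to $j^+$, for $1 \le j \le s$.
\end{itemize}
This is the Stallings graph of a noncyclic subgroup $H_1$, and $|EY| = \ell + 3s + 2$.

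Let $D$ be the graph whose vertices are the two-element subsets of $VY$ and whose edges are the two-element sets of edges of $Y$ with equal labels. Its $a$-edges form disjoint paths, one for each value of the difference of the two vertices. Its other edges are an $a_0$-loop at $\{0,1\}$ and, for each $j \ge 1$, an $a_j$-edge from $\{\ell,\ell+j\}$ to $\{0,j^+\}$. So the core $Z_0$ of $D$ is the union of this loop and of a cycle at $\{0,1\}$ labeled
$$
a^\ell a_1 a^\ell a_2 \cdots a^\ell a_s .
$$
We have $\brr(Z_0) = 1$. The pairs $(y,z)$ with $y \in z$ form a double cover of $Z_0$ inside $Y \times Z_0$. Hence $\tau \ge 2$.

Let $X$ be the Stallings graph of an extremal subgroup. For a subgraph $X'$ of $X$, put $d(X') := \brr(Y \times X') - 2\brr(X')$, so that $d(X) \ge 0$. Choose a minimal subgraph $X'$ with $\brr(X') > 0$ and $d(X') \ge 0$. Then $X' = (X')^\circ$, because $g_2(t\cS) = g_2(\cS)$ for every sheaf $\cS$. Put $W' := (Y \times X')^\circ$.

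Every edge $e$ of $X'$ has at least two preimages in $W'$. Otherwise, deleting $e$ would lower $\brr(X')$ by at least $1$ and $\brr(Y \times X')$ by at most $1$, giving $d(X'-e) > 0$. By Lemma~\ref{L33}(i), this would imply $\brr(X'-e) > 0$, contrary to minimality. Consequently, every vertex of $X'$ also has at least two preimages.

Let $X'$ have $\nu$ edges with labels other than $a$. Deleting these edges leaves, say, $p$ paths, possibly of length zero, and $p'$ cycles. Then $\brr(X') = \nu - p$. Each label other than $a$ occurs exactly twice in $Y$, so $W'$ has $2\nu$ edges with such labels. Deleting them leaves only paths, since $Y$ has no cycle of $a$-edges. At least one of these paths lies over each of the $p'$ cycles. At least two lie over each of the $p$ paths, and these project injectively. Hence
$$
\brr(W') \le 2\nu - 2p - p' = 2\brr(X') - p' .
$$
Since $d(X') \ge 0$, we conclude that $p' = 0$ and that every cell of $X'$ has exactly two preimages in $W'$.

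Sending each cell of $X'$ to the corresponding pair of cells of $Y$ defines an immersion $X' \to D$, whose image lies in $Z_0$. The image is all of $Z_0$, because $\brr(X') > 0$ while every component of a proper subgraph of $Z_0$ has cyclic fundamental group. Therefore $|EX| \ge |EZ_0| > s\ell$. Letting $\ell \to \infty$ proves part (b) for the bouquet.

The bouquet is obtained from $U_m$, where $m = s+3$, by collapsing one edge. Accordingly, the Stallings graph of a subgroup over $U_m$ is obtained from the one over the bouquet by expanding into an edge every vertex that has both an incoming and an outgoing edge. The graph $X'$ has at least $s\ell$ such vertices, namely those over the vertices of $Z_0$ of degree $2$. So over $U_m$ every extremal subgroup has at least $2s\ell$ edges, while $\Gamma(H_1)$ has at most $2\ell + 4s + 3$ edges. Again let $\ell \to \infty$.
\smallskip

(c) If $H_1$ is given by generators, compute $Y$ in polynomial time by Stallings foldings \cite{St}. Compute $Z$ by Lemma~\ref{L53}. Output any component of $Z$ and the number
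$$
\sigma(H_1) = \frac{\brr(Y \times Z)}{\brr(Y)\,\brr(Z)} . \qedhere
$$
\end{proof}

We have made no attempt to lower the degree of the polynomial in part (c), which is large. We also do not know whether $\sigma(H_1)$ can be computed in polynomial time when the generators of $H_1$ are given by straight-line programs.

\end{document}
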